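# Leading Correction To The Thomas-Fermi Method For Calogero-Sutherland Particles At Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the first correction to the Thomas-Fermi grand potential of Calogero-Sutherland particles in an anharmonic trap. For a smooth single well which is harmonic at large distances, we prove that the Thomas-Fermi result is accurate up to a term of order $N^0$. We obtain this term in *closed* form for every statistics parameter $\alpha>0$, temperature $T>0$ and chemical potential. It equals $\alpha(1-\alpha)$ times a positive nonlocal functional of the Thomas-Fermi density. At this order, the trapped gas therefore differs from an ideal exclusion gas unless $\alpha=1$.

PACS numbers: 05.30.-d, 05.30.Pr, 03.65.Sq

---

Haldane's exclusion statistics [1] interpolates between bosons ($\alpha=0$) and fermions ($\alpha=1$), and the thermodynamics of the corresponding ideal gas is well known [2,3]. Let $\beta=1/T$, and let $k$ be $\beta$ times the energy of a level measured from the chemical potential $\mu$. The level has grand potential $-Ty(k)$ and occupation $n(k)$, where

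$$e^{-y}+e^{-k-\alpha y}=1,\qquad n=-\frac{dy}{dk}=\frac{1}{\alpha+(e^y-1)^{-1}}. \tag{1}$$

(The mass and Boltzmann's constant are equal to one.)

This statistics is realized by the Calogero-Sutherland (CS) model [4,5]. In an external potential $V$, its Hamiltonian is

$$H=\sum_j\Big(\frac{p_j^2}{2}+V(x_j)\Big)+\sum_{i<j}\frac{\hbar^2g}{(x_i-x_j)^2},\qquad g=\alpha(\alpha-1), \tag{2}$$

with wave functions that behave as $|x_i-x_j|^\alpha$ at short distances. Sen and Bhaduri [6] proposed that for any $V$, the grand potential and the density are given by the Thomas-Fermi (TF) expressions

$$\Omega_{TF}=-\frac T\hbar\int d\Gamma\; y(k),\qquad \rho(x)=\int\frac{dp}{2\pi\hbar}\;n(k), \tag{3}$$

where $d\Gamma=dx\,dp/2\pi$ and $k=\beta(p^2/2+V-\mu)$. They set $\hbar=1$ and widen the trap. After rescaling $x$, this thermodynamic limit is the same as $\hbar\to0$ at fixed $T$ and $\mu$. Both $N$ and $\Omega_{TF}$ are then of order $1/\hbar$.

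Much less is known beyond this order. At $T=0$, collective field theory gives an approximate treatment of the next term in the energy, which is nonlocal [7,8]. At finite temperature, the kinetic theory of Ref. [9] treats anharmonic traps by neglecting certain commutators. An exact transport equation has recently been found for the untrapped gas [10] and for the harmonic trap [11]. Ref. [10] leaves open the problem of relating it to local equilibrium states. We know of no derivation of the correction to (3) in an anharmonic trap at $T>0$. Our result is as follows.

*Let $V$ be smooth, with $xV'(x)>0$ for $x\ne0$, $V''(0)>0$, and $V=x^2/2$ for all sufficiently large $|x|$. For every $\alpha>0$, $T>0$ and real $\mu$, the exact grand potential of (2) satisfies*

$$\Omega=\Omega_{TF}+\frac{\hbar^2\alpha(1-\alpha)}{4}\iint dx\,d\tilde x\;\Big(\frac{\rho(x)-\rho(\tilde x)}{x-\tilde x}\Big)^2+o(1) \tag{4}$$

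*as $\hbar\to0$. The second term is independent of $\hbar$.*

The anharmonic part $W=V-x^2/2$ need not be small, and the gas may be highly degenerate. The correction is the Hartree energy of the $1/x^2$ tail, which also has this form at $T=0$ [7,8]. The content of (4) is that no other term appears at this order.

The proof has four steps. We first compute the commutator of two phase space observables to one order beyond the Poisson bracket. We use it to deform the orbits of the trap into circles, much as changes of variables are used in random matrix theory [12]. We then compare the circular problem with an exactly solvable one. Finally, we show that fluctuations do not affect the correction terms.

We use the exchange operator form of the model [13,14]. Once the factor $\prod|x_i-x_j|^\alpha$ is removed from the wave function, the kinetic and interaction terms in (2) together become $\sum\hat p_j^2/2$. This acts on symmetric functions with the measure $\prod|x_i-x_j|^{2\alpha}dx$. Here

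$$\hat p_j=-i\hbar\Big(\partial_j+\alpha\sum_{l\ne j}\frac{1-P_{jl}}{x_j-x_l}\Big), \tag{5}$$

and $P_{jl}$ exchanges $x_j$ and $x_l$. The $\hat p_j$ commute and are essentially self-adjoint on Schwartz functions. The oscillator $H_0=\sum(x_j^2+\hat p_j^2)/2$ rotates each pair $\hat z_j=(x_j,\hat p_j)$ like a classical point $z=(x,p)$. Hence $\zeta\cdot\hat z_j$ is self-adjoint for every real $\zeta=(\xi,\eta)$. Identities involving unbounded operators are understood on Schwartz functions.

For an operator $w$ built from $\hat z_1$, let $w_j$ be the same operator built from $\hat z_j$. Let $R(w)=\hbar\sum_jw_j$, restricted to symmetric functions. On functions symmetric in $x_2,\dots,x_N$, we have

$$[x_1,\hat p_1]=i\hbar(1-\alpha+\alpha N\Pi),\qquad R(w)=\hbar N\,\Pi w\Pi,$$

where $\Pi$ projects on the totally symmetric functions. Thus $\|R(w)\|\le\hbar N\|w\|$, and

$$R\big(v\,[x_1,\hat p_1]\,w\big)=i\alpha R(v)R(w)+i\hbar(1-\alpha)R(vw). \tag{6}$$

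Let $\mathcal A$ be the class of functions $f(z)=\int e^{i\zeta\cdot z}d\nu(\zeta)$ for which $|\nu|$ has finite moments of all orders. It is closed under products and derivatives. It contains $W(x)$ and every function whose derivatives of all orders are square integrable. We define

$$E(\zeta)=R(e^{i\zeta\cdot\hat z_1}),\qquad O_f=\int E(\zeta)\,d\nu(\zeta).$$

This is the Weyl ordering of Ref. [10]. We also write $\epsilon=|z|^2/2$ and $O_\epsilon=\hbar H_0$. With $\Phi(K)=\log{\rm Tr}\,e^{-K/\hbar}$, where the trace includes a sum over $N$, the grand potential is $\Omega=-T\Phi(O_k)$.

Every operator $K$ used as a Hamiltonian below obeys $K\ge\beta O_\epsilon-C\hbar N$. The spectrum of $H_0$, given after Eq. (18), then bounds the $N$-particle part of the trace by

$$\exp\big[CN-\beta\hbar\alpha N(N-1)/2+\pi^2/(6\beta\hbar)\big].$$

We may therefore keep only $\hbar N\le\Lambda$, for a large fixed $\Lambda$, with an exponentially small error in $\Phi$. From now on, $O(\hbar^m)$ for an operator denotes a norm bound whose constant grows at most polynomially in the wave vectors.

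We begin with the commutator. Let $A=\zeta\cdot\hat z_1$, $B=\zeta'\cdot\hat z_1$ and $\sigma=\xi\eta'-\eta\xi'$, so that $[A,B]=\sigma[x_1,\hat p_1]$. A symmetric function of the coordinates commutes with the $P_{jl}$, and so $[\sum f(x_j),\hat p_1]=i\hbar f'(x_1)$. A rotation gives $[E(\zeta),B]=-\hbar^2\sigma e^{iA}$. Therefore

$$[E(\zeta),E(\zeta')]=-i\hbar^2\sigma M(A,B),\qquad M(A,B)=\int_0^1ds\;R\big(e^{isB}e^{iA}e^{i(1-s)B}\big). \tag{7}$$

We will show that

$$M(A,B)=E(\zeta+\zeta')+\frac{\hbar g\sigma^2}{2}\int_0^1\!\!\int_0^1da\,db\;\gamma(a,b)\,E(a\zeta+b\zeta')\,E\big((1-a)\zeta+(1-b)\zeta'\big)+O(\hbar^2), \tag{8}$$

where $\gamma(a,b)=\min(a,b)-ab$. Polynomial relations with quadratic terms of this kind are known in deformed double current algebras [15]. We need the norm estimate in (8).

Set $U=B+\lambda A$, $D=(1-\lambda)A$ and $m(\lambda)=M(D,U)$. Then $m(0)=M(A,B)$ and $m(1)=E(\zeta+\zeta')$. Differentiate by Duhamel's formula, and move each factor of $A$ next to $e^{iD}$. The terms without commutators cancel, leaving

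$$m'=-\sigma\int_{a+b+c=1}R\Big(a\,e^{iaU}[x_1,\hat p_1]e^{ibU}e^{iD}e^{icU}-c\,e^{iaU}e^{iD}e^{ibU}[x_1,\hat p_1]e^{icU}\Big), \tag{9}$$

where $a,b,c\ge0$. Now apply (6). After a cyclic relabelling, the terms proportional to $\alpha$ combine into

$$-i\alpha\sigma\int a\,\big[R(e^{iaU}),R(e^{ibU}e^{iD}e^{icU})\big].$$

This is $O(\hbar^2)$ by the formula for $[E(\zeta),B]$. The other terms give $-i\hbar(1-\alpha)\sigma\int_0^1(s-\frac12)L(s)\,ds$, where $L(s)=R(e^{isU}e^{iD}e^{i(1-s)U})$. In particular, $m'=O(\hbar)$.

Next, define

$$F_1(s,u)=R(e^{isU}e^{iuD}),\qquad F_2(s,u)=R(e^{iuD}e^{isU}),\qquad q=i\alpha(1-\lambda)\sigma.$$

Eq. (6) says that $R(v[U,D]w)=-qR(v)R(w)+O(\hbar)$. Hence $L'(s)=q\int_0^1F_1(s,u)F_2(1-s,1-u)\,du+O(\hbar)$. An integration by parts gives

$$m'=-\tfrac12\hbar g\sigma^2(1-\lambda)\,\big[(sF_1)*(sF_2)\big](1,1)+O(\hbar^2), \tag{10}$$

where $*$ is convolution on the quadrant $s,u\ge0$.

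Duhamel's formula gives

$$[e^{isU},e^{iuD}]=-\int_0^s\!\!\int_0^u ds'du'\;e^{is'U}e^{iu'D}\,[U,D]\,e^{i(u-u')D}e^{i(s-s')U}.$$

It also holds with the two exponentials on each side of $[U,D]$ interchanged. Apply the second form to $F_1-F_2$, and the first to

$$\mathcal M(s,u)=\int_0^sdr\,R(e^{irU}e^{iuD}e^{i(s-r)U})=sM(uD,sU).$$

Up to terms of order $\hbar$, we obtain

$$F_1-F_2=q\,F_2*F_1,\qquad \mathcal M=sF_1-q\,(sF_1)*F_2=sF_2+q\,F_1*(sF_2). \tag{11}$$

Convolving the two expressions for $\mathcal M$ in this order shows that $(sF_1)*(sF_2)=\mathcal M*\mathcal M+O(\hbar)$.

Since $m'=O(\hbar)$ for any pair of wave vectors, $\mathcal M=sE(a\zeta+b\zeta')+O(\hbar)$, with $a=s\lambda+u(1-\lambda)$ and $b=s$. We insert this in (10) and use $(1-\lambda)du=da$. At fixed $a$ and $b$, the variable $\lambda$ runs from $0$ to $\min\{a/b,(1-a)/(1-b)\}$. This length multiplied by $b(1-b)$ is $\gamma(a,b)$, which proves (8).

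The quadratic term in (8) has a two-body interpretation. Take two points $z$ and $\tilde z$, and let a tilde on a function denote its value at $\tilde z$. Put $X=x-\tilde x$ and $z_b=bz+(1-b)\tilde z$. Define

$$\psi_f=\frac1{X^2}\int_0^1db\;(\partial_p^2f)(z_b),\qquad \mathcal B(f,G)=\{f+\tilde f,\psi_G\}+\{\psi_f,G+\tilde G\}-\psi_{\{f,G\}}. \tag{12}$$

Negative powers of $X$ are Hadamard finite parts. They obey the usual rules for differentiation and for multiplication by $X$. For $f=e^{i\zeta\cdot z}$ and $G=e^{i\zeta'\cdot z}$, we claim that

$$\mathcal B(f,G)=-\sigma^3\iint da\,db\;\gamma(a,b)\,f(z_a)\,G(z_b). \tag{13}$$

To check this, drop the common factor $e^{i(\zeta+\zeta')\cdot\tilde z}$. Write $u=\zeta\cdot(z-\tilde z)$, $v=\zeta'\cdot(z-\tilde z)$ and $j(u)=\int_0^1e^{iau}da$. Using $\eta'u-\eta v=\sigma X$, we find

$$\mathcal B=\frac{\sigma}{X^2}\Big[2\eta\eta'j(u)j(v)+\eta'^2\!\int_0^1\!(be^{iu}+1-b)e^{ibv}db+\eta^2\!\int_0^1\!(ae^{iv}+1-a)e^{iau}da-(\eta+\eta')^2j(u+v)\Big].$$

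Let $Q=\iint\gamma\,e^{iau+ibv}$. We have $-\partial_a^2\gamma=-\partial_b^2\gamma=\delta(a-b)$ and $\partial_a\partial_b\gamma=\delta(a-b)-1$. The product $j(u)j(v)$ and the two integrals are therefore equal to $j(u+v)$ plus $uvQ$, $-u^2Q$ and $-v^2Q$ respectively. The bracket is thus $-\sigma^2X^2Q$, as claimed.

Differentiating (13) twice at $\zeta=0$ gives $\mathcal B(\epsilon,G)=0$. This agrees with the exact relation $[O_\epsilon,O_G]=i\hbar^2O_{\{\epsilon,G\}}$, which expresses rotational covariance.

For a Schwartz function $n(z)$, we write $\langle\!\langle\psi\rangle\!\rangle=\iint d\Gamma\,d\tilde\Gamma\,n\,\tilde n\,\psi$. We call a family of states $\omega$, one for each $\hbar$, *sharp at $n$* if the mean square of $E(\zeta)-\int d\Gamma\,n\,e^{i\zeta\cdot z}$ tends to zero for each $\zeta$.

Suppose that $k-\beta\epsilon$, $G$ and $\{k,G\}$ lie in $\mathcal A$, and that $\omega$ is the Gibbs state of $O_k$. Since $\omega([O_k,O_G])=0$, Eqs. (7, 8) give $\omega(O_{\{k,G\}})=O(\hbar)$. If $\omega$ is sharp, Eq. (13) improves this to

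$$\omega(O_{\{k,G\}})=-\tfrac12\hbar g\,\langle\!\langle\mathcal B(k,G)\rangle\!\rangle+o(\hbar). \tag{14}$$

We now deform the trap. For $0\le t\le1$, the Hamiltonian $h_t=\epsilon+tW(x)$ has a single nondegenerate well. Let $2\pi a_t(e)$ be the area enclosed by the orbit of energy $e$, so that its period is $\tau=2\pi a_t'(e)$. These are smooth functions down to the bottom of the well.

We say that a function of the energy *decays* if its $m$-th derivative is $O(e^{-1/2-m})$ for every $m\geq 0$. Since $W$ has compact support, the integral for the area shows that $a_t(e)-e$ decays. We call a smooth function $\phi$ *admissible* if $\phi'>0$ and if $\phi(e)-\beta e$ is a constant plus a decaying function. For such a $\phi$, let

$$k_t=\phi(a_t(h_t)).$$

Then $k_0=\phi(\epsilon)$, and $\int d\Gamma\,y(k_t)$ is independent of $t$. The admissible choice $\phi=\beta(a_1^{-1}-\mu)$ makes $k_1$ equal to the function $k$ of Eq. (3).

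Let $z(s)$ be the orbit of $h_t$ starting at $z$, and let $\bar u$ be the average of $u$ on it. Then

$$\mathcal Ju=-\frac1\tau\int_0^\tau s\,u(z(s))\,ds\qquad\text{satisfies}\qquad\{h_t,\mathcal Ju\}=u-\bar u. \tag{15}$$

Because $\partial_ta_t=-a_t'\overline W$, any solution of $\{h_t,G_t\}=W-\overline W$ gives

$$\partial_tk_t=\{k_t,G_t\}. \tag{16}$$

We must check that $G_t$ can be chosen in $\mathcal A$. For bounded $s$, the derivatives of $z(s)$ with respect to $z$ are bounded. All derivatives of $\tau-2\pi$ are $O(|z|^{-3})$. A large orbit spends a time $O(1/|z|)$ in the strip where $x$ lies in the support of $W$. Suppose that $u$ is supported in this strip and that all its derivatives are $O(|z|^{-m})$. It follows that all derivatives of $\mathcal Ju$ are $O(|z|^{-m-1})$.

Let $G^0$ and $\overline W_0$ be $\mathcal JW$ and $\overline W$ at $t=0$. (Functions of the energy are extended smoothly below the bottom of the well where necessary.) The function $G^0$ is an integral of the functions $W(x\cos s+p\sin s)$, and so lies in $\mathcal A$. Its derivatives are $O(1/|z|)$, and $\overline W_0$ decays. Hence

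$$u=\{h_t,G^0\}-W+\overline W_0(h_t)=t\{W,G^0\}+\overline W_0(h_t)-\overline W_0(\epsilon)$$

is supported in the strip, with all derivatives $O(1/|z|)$. Then $\mathcal Ju$ has square integrable derivatives, and $G_t=G^0-\mathcal Ju$ is the required solution.

Similarly, $k_t-\beta\epsilon$ lies in $\mathcal A$. Indeed, if $d(e)$ decays, the part of $d(\epsilon)$ at $|z|\sim2^l$ has a Fourier transform with moments $O(2^{-l})$. The difference $d(h_t)-d(\epsilon)$ has square integrable derivatives. These estimates are uniform in $t$, and they also hold for the $t$-derivatives.

Let $\omega_t$ be the Gibbs state of $O_{k_t}$. By (16), $d\Phi(O_{k_t})/dt=-\omega_t(O_{\{k_t,G_t\}})/\hbar$, which is bounded uniformly in $t$ and $\hbar$. The distribution $n=n(k_t)$ satisfies $\partial_tn=\{n,G_t\}$ and $\{n,k_t\}=0$. Integrating by parts, we get

$$\frac d{dt}\langle\!\langle\psi_{k_t}\rangle\!\rangle=\langle\!\langle\psi_{\{k_t,G_t\}}-\{\psi_{k_t},G_t+\tilde G_t\}\rangle\!\rangle=-\langle\!\langle\mathcal B(k_t,G_t)\rangle\!\rangle.$$

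Once $\omega_t$ is known to be sharp at $n(k_t)$, Eq. (14) therefore gives

$$\frac d{dt}\Big[\Phi(O_{k_t})+\frac g2\langle\!\langle\psi_{k_t}\rangle\!\rangle\Big]\longrightarrow0. \tag{17}$$

We turn to the circular problem $k_0=\phi(\epsilon)$. The Cherednik operators

$$\hat\epsilon_j=\tfrac12(x_j^2+\hat p_j^2)+\tfrac12\hbar\alpha\sum_{l\ne j}{\rm sgn}(l-j)P_{jl} \tag{18}$$

are positive, commute with each other, and add up to $H_0$ [16]. Their symmetric functions are diagonal in the generalized Hermite basis $|\lambda\rangle$, labelled by integers $\lambda_1\ge\dots\ge\lambda_N\ge0$. The eigenvalues are obtained by substituting $\epsilon_j=\hbar[\lambda_j+\alpha(N-j)+\frac12]$. Our solvable model is $I_\phi=\hbar\sum_j\phi(\hat\epsilon_j)$.

Its levels $\epsilon_j$ are separated by $\hbar(\alpha+l)$ with $l=0,1,\dots$. Let $Z(s)$ be the sum over the empty configuration and all configurations whose lowest level is one of $s,s+\hbar,\dots$. Then $\Phi(I_\phi)=\log Z(\hbar/2)$, and

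$$Z(s)=Z(s+\hbar)+e^{-\phi(s)}Z(s+\alpha\hbar),\qquad Z(\infty)=1. \tag{19}$$

With $y=y(\phi(s))$, we try

$$\log Z_0(s)=\frac1\hbar\int_s^\infty y\,ds'+\frac y2+\frac g2\int_0^yn\,dy.$$

When this is inserted in (19), the terms of order $\hbar^0$ give Eq. (1), and those of order $\hbar$ cancel. The relative error is $O(\hbar^2e^{-\beta s})$. Thus $Z/Z_0$ at $s$ is $1+O(\hbar^2e^{-\beta s})$ times a convex combination of its values at $s+\hbar$ and $s+\alpha\hbar$. Iteration gives $Z/Z_0=1+O(\hbar)$, so that

$$\Phi(I_\phi)=\frac1\hbar\int_0^\infty y(\phi)\,d\epsilon+\frac g2\int_0^\infty\phi'\,n(\phi)^2\,d\epsilon+O(\hbar). \tag{20}$$

It remains to compare $I_\phi$ with $O_{\phi(\epsilon)}$. They are equal for $\phi=\epsilon$ and for a constant $\phi$. A radial function in $\mathcal A$ is an integral of $J_0(\kappa|z|)$ against a measure in $\kappa$ with finite moments. It is therefore enough to study $\phi=J_0(\kappa\sqrt{2\epsilon})$ with $\kappa>0$.

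Let $I_\phi(c)$ and $\hat\epsilon_j(c)$ be obtained by the unitary translation $\hat z_j\to\hat z_j-c$. We will derive a Helmholtz equation in $c$ and integrate it out to infinity, where circles become straight lines.

Set $\hbar=1$ for the moment, and let $\hat a=\sum(x_j+i\hat p_j)/\sqrt2$. At $c=0$, we have $\nabla_c^2I_\phi=2[\hat a,[I_\phi,\hat a^\dagger]]$. With a suitable normalization of the basis, the Pieri formula [17] states that

$$\hat a^\dagger|\lambda\rangle=\sum_j\prod_{l\ne j}\Big(1+\frac\alpha{\epsilon_j-\epsilon_l}\Big)|\lambda+e_j\rangle,\qquad
\hat a|\lambda\rangle=\sum_j\big(\epsilon_j-\tfrac12\big)\prod_{l\ne j}\Big(1-\frac\alpha{\epsilon_j-\epsilon_l}\Big)|\lambda-e_j\rangle. \tag{21}$$

For $j\ne l$, raising $\lambda_j$ and lowering $\lambda_l$ have the same amplitude in either order. The double commutator is therefore diagonal, with eigenvalue

$$\sum_{j,\pm}\pm\chi(\epsilon_j\pm\tfrac12)\prod_{l\ne j}\Big(1-\frac g{(\epsilon_j\pm\frac12-\epsilon_l)^2-\frac14}\Big).$$

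Here $\chi(e)=e\,[\phi(e+\hbar/2)-\phi(e-\hbar/2)]/\hbar$. This is a known relation of the affine Yangian [18]. Expanding the product and restoring $\hbar$, we obtain

$$\nabla_c^2I_\phi(c)=2\hbar\sum_{\mathcal S\ne\emptyset}(-\hbar^2g)^{|\mathcal S|-1}\,\chi\big[\hat\epsilon_j(c)\pm\hbar/2\,;\;j\in\mathcal S\big]. \tag{22}$$

The sum runs over subsets of the particles, and the square bracket is the divided difference on the $2|\mathcal S|$ points shown. (No denominator vanishes for irrational $\alpha$, and (22) follows for all $\alpha>0$ by continuity.)

With $r=\kappa\sqrt{2\epsilon}$, the $m$-th derivative of $\phi$ is $(-\kappa^2)^mJ_m(r)/r^m$. Its modulus is at most $\kappa^{2m}\min(1,r^{-m})$. At the slightly negative arguments occurring in (22), it is at most $2\kappa^{2m}$ if $\hbar\kappa^2\le1$. Let $\mathcal N(c)=\hbar\sum_j(1+\kappa^2\hat\epsilon_j(c))^{-1}$.

Since $2(\epsilon\phi')'=-\kappa^2\phi$, Taylor's theorem shows that the terms with $|\mathcal S|=1$ add up to $-\kappa^2I_\phi(c)$, with an error at most $C\hbar^2\kappa^6\mathcal N$. For $|\mathcal S|=m\ge2$, we bound each divided difference using the smallest level in $\mathcal S$. These terms add up to at most $\kappa^2(C\hbar\kappa^4)^{m-1}\mathcal N$. Hence, if $\hbar\kappa^4$ is small,

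$$(\nabla_c^2+\kappa^2)I_\phi(c)=\hbar\,\mathcal D(c),\qquad|\mathcal D(c)|\le C\kappa^6\mathcal N(c). \tag{23}$$

At fixed $\kappa$, and with $\chi_0=\epsilon\phi'$,

$$\mathcal D(c)=-g\hbar^2\sum_{i,j}\chi_0\big[\hat\epsilon_i(c),\hat\epsilon_i(c),\hat\epsilon_j(c),\hat\epsilon_j(c)\big]+O(\hbar). \tag{24}$$

Let $\mathbf e=c/|c|$. Eq. (18) implies that $\hat\epsilon_j(c)+\alpha\Lambda/2\ge(\mathbf e\cdot\hat z_j-|c|)^2/2$. Inversion reverses operator inequalities, and $1+\kappa^2|c|^2\le C(1+\kappa^2s^2)(1+\kappa^2(s-|c|)^2)$ for all real $s$. Therefore

$$\mathcal N(c)\le C\,\frac{(1+\kappa^2)^2}{1+\kappa^2|c|^2}\,(1+O_\epsilon). \tag{25}$$

Next, let $|c|\to\infty$ at fixed $\hbar$, and take expectation values in a Schwartz vector. The operator

$$w_j=\frac{|c|^2/2-\hat\epsilon_j(c)}{|c|}=\mathbf e\cdot\hat z_j-\frac{\hat\epsilon_j}{|c|}$$

tends to $\mathbf e\cdot\hat z_j$ in the strong resolvent sense, and its second moment stays bounded. Regard

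$$|c|^{1/2}\phi(\hat\epsilon_j(c))-\sqrt{2/\pi\kappa}\,\cos(\kappa|c|-\kappa w_j-\pi/4)$$

as a function of $w_j$. It tends to zero locally uniformly, and is bounded by $C(1+|w_j|)$. Its expectation therefore tends to zero. Averaging over $\mathbf e$, we see that the angular average of $I_\phi(c)$ is $J_0(\kappa|c|)\,O_{\phi(\epsilon)}+o(|c|^{-1/2})$.

We now use an elementary fact, which follows by variation of constants in Bessel's equation. Suppose that $(\nabla^2+\kappa^2)u=f$ with $f=O(|c|^{-2})$, and that the angular average of $u$ is $u_\infty J_0(\kappa|c|)+o(|c|^{-1/2})$. Then

$$u(0)-u_\infty=\frac14\int d^2c\;Y_0(\kappa|c|)\,f(c). \tag{26}$$

Together with (23, 25), this gives

$$I_\phi-O_{\phi(\epsilon)}=\frac\hbar4\int d^2c\;Y_0(\kappa|c|)\,\mathcal D(c),\qquad\pm\big(I_\phi-O_{\phi(\epsilon)}\big)\le C\hbar(1+\kappa)^8(1+O_\epsilon). \tag{27}$$

The bound also holds when $\hbar\kappa^4$ is not small, since both operators have norm at most $\Lambda$. Integrating over $\kappa$ gives the bound $C\hbar(1+O_\epsilon)$ for every admissible $\phi$, and for every smooth $\phi$ of compact support.

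The integral in (27) can be evaluated by solving the same equation classically. With $\epsilon_b=b\epsilon+(1-b)\tilde\epsilon$, define

$$\psi^\circ_\phi=\frac{\phi'(\epsilon)+\phi'(\tilde\epsilon)}{2X^2}+\frac14\Big(\frac{(p+\tilde p)^2}{X^2}+1\Big)\int_0^1db\;\phi''(\epsilon_b). \tag{28}$$

Let $\nabla_c$ translate $z$ and $\tilde z$ together, and let $\Delta\phi=2(\epsilon\phi')'$. Using $\epsilon_b=[\,|z_b|^2+b(1-b)|z-\tilde z|^2\,]/2$, we find that $X^2(\nabla_c^2\psi_\phi^\circ-\psi^\circ_{\Delta\phi})$ equals

$$-\phi''(\epsilon)-\phi''(\tilde\epsilon)+\int_0^1db\,\Big\{2\phi''+\big[(2b-1)(p^2-\tilde p^2)-X^2\big]\phi'''-\frac{b(1-b)}4\big[(p+\tilde p)^2+X^2\big]|z-\tilde z|^2\phi''''\Big\}.$$

The derivatives inside the integral are evaluated at $\epsilon_b$. Integrations by parts in $b$ reduce this to

$$\nabla_c^2\psi_\phi^\circ-\psi^\circ_{\Delta\phi}=-\int_0^1db\,\big[\phi'''+(\epsilon+\tilde\epsilon)b(1-b)\phi''''\big]=-2\chi_0[\epsilon,\epsilon,\tilde\epsilon,\tilde\epsilon]. \tag{29}$$

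The last step uses $\chi_0[\epsilon,\epsilon,\tilde\epsilon,\tilde\epsilon]=\int_0^1b(1-b)\chi_0'''(\epsilon_b)\,db$ and one more integration by parts.

For our Bessel function, $\Delta\phi=-\kappa^2\phi$, and $\psi_{\phi(\epsilon)}$ satisfies the homogeneous Helmholtz equation. Under a large translation, the $m$-th derivative of $\phi$ is $O(|c|^{-m-1/2})$. Since $\partial_p^2\phi(\epsilon)=\phi'+p^2\phi''$, the leading terms of $\psi^\circ_\phi$ and $\psi_{\phi(\epsilon)}$ agree, and their difference is $O(|c|^{-3/2})$. Eq. (26) then gives

$$\psi^\circ_\phi-\psi_{\phi(\epsilon)}=-\frac12\int d^2c\;Y_0(\kappa|c|)\,\chi_0[\epsilon_c,\epsilon_c,\tilde\epsilon_c,\tilde\epsilon_c],\qquad\epsilon_c=|z-c|^2/2. \tag{30}$$

Now let $\omega$ be sharp at $n$, with $\omega(O_\epsilon)$ bounded. Take a smooth $\theta$ of compact support. The difference $I_\theta(c)-O_{\theta(\epsilon_c)}$ is bounded in norm and commutes with the translated oscillator. By (27), its mean square tends to zero. Hence $I_\theta(c)$ tends to $\int d\Gamma\,n\,\theta(\epsilon_c)$ in mean square.

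The divided difference in (24) is continuous and vanishes at infinity. It is therefore a uniform limit of sums of products of such functions $\theta$, and

$$\omega(\mathcal D(c))\to-g\,\langle\!\langle\chi_0[\epsilon_c,\epsilon_c,\tilde\epsilon_c,\tilde\epsilon_c]\rangle\!\rangle.$$

The bounds (25, 27) allow us to integrate this limit over $c$ and $\kappa$. Comparing with (30), we obtain for every admissible $\phi$

$$\frac1\hbar\,\omega\big(I_\phi-O_{\phi(\epsilon)}\big)\longrightarrow\frac g2\langle\!\langle\psi^\circ_\phi-\psi_{\phi(\epsilon)}\rangle\!\rangle. \tag{31}$$

If $n$ is radial, $\langle\!\langle\psi^\circ_\phi\rangle\!\rangle$ is easily computed. Write $X^{-2}=-\int_0^\infty\xi\cos(\xi X)\,d\xi$, and use Parseval's formula for the Hankel transform. For rapidly decreasing $n_1$ and $n_2$, this gives

$$\iint d\Gamma\,d\tilde\Gamma\;\frac{n_1(\epsilon)\,n_2(\tilde\epsilon)}{X^2}=-\int_0^\infty n_1n_2\,d\epsilon. \tag{32}$$

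Let $N_i(\epsilon)=\int_\epsilon^\infty n_i$, so that $\int p^2n_i\,dp=\int N_i\,dp$. Inserting $(p+\tilde p)^2$ on the left of (32) then gives $-\int(N_1n_2+n_1N_2)\,d\epsilon=-N_1(0)N_2(0)$. Thus $(p+\tilde p)^2/X^2+1$ integrates to zero against every such product. The same is then true for every Schwartz function of $(\epsilon,\tilde\epsilon)$. Only the first term of (28) survives, and

$$\langle\!\langle\psi^\circ_\phi\rangle\!\rangle=-\int_0^\infty\phi'\,n^2\,d\epsilon. \tag{33}$$

Up to the factor $-g/2$, this is the constant term in (20).

The last step is to prove that the states we have used are sharp. For $k=k_t$ and a state $\omega$ with entropy $S(\omega)$, define

$$\delta(\omega)=\omega(O_k)-\hbar S(\omega)+\hbar\Phi(O_k).$$

The Gibbs variational principle says that $\delta\ge0$, with equality for $\omega_t$. It also gives $\hbar S(\omega)\le\beta\,\omega(O_\epsilon)/2+C$. Since $\Phi\ge0$, it follows that $\omega(O_\epsilon)$ is bounded whenever $\delta(\omega)$ is. The same argument bounds $\omega_I(O_\epsilon)$, where $\omega_I$ is the Gibbs state of $I_\phi$.

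The Peierls-Bogoliubov inequality states that

$$\omega_I(I_\phi-O_{k_0})\le\hbar\,\big[\Phi(O_{k_0})-\Phi(I_\phi)\big]\le\omega_0(I_\phi-O_{k_0}). \tag{34}$$

Both outer terms are $O(\hbar)$ by (27). In particular, $\delta(\omega_I)=O(\hbar)$ at $t=0$. We also know that $d\Phi(O_{k_t})/dt$ is bounded. Using (20), we conclude that for every admissible $\phi$

$$\hbar\,\Phi(O_{k_t})=\int d\Gamma\;y(k_t)+O(\hbar). \tag{35}$$

Sharpness has not been used in deriving (35).

We claim that any family with $\delta(\omega)\to0$ is sharp at $n(k)$. Let $f$ be real and smooth, with compact support. By (15), $f=\bar f+\{k,G\}$ with $G=\mathcal Jf/(dk/dh_t)$, and both $\bar f$ and $G$ have compact support. For small $s$, the function $k+s\bar f$ again comes from an admissible $\phi$. The variational principle and (35) give

$$s\,\omega(O_{\bar f})\ge\hbar\Phi(O_k)-\hbar\Phi(O_{k+s\bar f})-\delta=s\int d\Gamma\;n\,f-O(s^2)-o(1).$$

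Next, conjugate $\omega$ by $\exp(isO_G/\hbar^2)$. This preserves the entropy, and so cannot lower $\omega(O_k)$ by more than $\delta$. Expanding in $s$ with the help of (7, 8), we find

$$|s\,\omega(O_{\{k,G\}})|\le\delta+Cs^2+C\hbar|s|.$$

We take $\hbar\to0$ and then $s\to0$ from either side. This shows that $\omega(O_f)\to\int d\Gamma\,n\,f$.

To control the variance, fix $\ell$ larger than $2\|O_f\|$ for all $\hbar$. Let $\theta_\pm=[(1\pm O_f/\ell)/2]^{1/2}$, and define the states $\omega_\pm=\theta_\pm\omega\theta_\pm/w_\pm$. Their weights satisfy $w_\pm\ge1/4$. Since $[O_k,\theta_\pm]=O(\hbar^2)$, the mixture $\sum w_\pm\omega_\pm$ has the same value of $O_k$ as $\omega$ up to $O(\hbar^2)$. Its entropy is at least $S(\omega)$, because the map is unital, and at most $\sum w_\pm S(\omega_\pm)+\log2$. Hence $\delta(\omega_\pm)\to0$. It follows that

$$\omega_+(O_f)=\frac{\omega(O_f)+\omega(O_f^2)/\ell}{1+\omega(O_f)/\ell}$$

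has the same limit as $\omega(O_f)$. Thus the variance of $O_f$ tends to zero.

By approximation, the same conclusions hold for all Schwartz functions $f$. Duhamel's formula bounds the mean square of $\partial E/\partial\zeta$ by $C(1+|\zeta|^2+\omega(O_\epsilon))$. The $E(\zeta)$ are therefore equicontinuous in mean square. Choosing $f$ with a sharply peaked Fourier transform proves the claim.

We can now collect the results. The states $\omega_I$ and $\omega_0$ are both sharp at $n(k_0)$, and so (31) applies to both ends of (34). Together with (20) and (33), this gives the following equation at $t=0$:

$$\Phi(O_{k_t})=\frac1\hbar\int d\Gamma\;y(k_t)-\frac g2\langle\!\langle\psi_{k_t}\rangle\!\rangle+o(1). \tag{36}$$

Each $\omega_t$ is sharp as well. Eq. (17) and dominated convergence therefore extend (36) to $t=1$. There $\psi_{k_1}=\beta/X^2$, and

$$\langle\!\langle X^{-2}\rangle\!\rangle=-\frac{\hbar^2}2\iint dx\,d\tilde x\;\frac{(\rho(x)-\rho(\tilde x))^2}{X^2}.$$

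Multiplying (36) by $-T$ completes the proof of (4).

As an example, consider the harmonic trap. By (32), the correction is $\frac12\alpha(1-\alpha)\int_0^\infty n^2d\epsilon$. The integral can be done using (1), with the result

$$\Omega-\Omega_{TF}=\frac T2\log\Big[\alpha\,e^{(1-\alpha)\hbar N/T}+(1-\alpha)\,e^{-\alpha\hbar N/T}\Big]+o(1). \tag{37}$$

Here $N$ is the TF particle number, and $\hbar N$ is the quantity $\omega N$ of Ref. [6]. This supplies the next term of their closed equation of state. As $T\to0$, the correction tends to $(1-\alpha)\hbar N/2$. This is the difference between the exact ground state energy $\hbar N[1+\alpha(N-1)]/2$ and the TF value $\alpha\hbar N^2/2$.

For a general trap, the correction in (4) is strictly positive for $0<\alpha<1$ and strictly negative for $\alpha>1$. It cannot be recovered by placing the distribution (1) on the exact one-particle levels of $V$. The Wigner-Kirkwood expansion shows that doing so changes (3) only by $O(\hbar)$.

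To summarize, we have proved that the TF method gives the grand potential of trapped CS particles up to a term of order $N^0$, and we have found that term for all $\alpha>0$, $T>0$ and $\mu$. Only the TF density is needed to evaluate it. The proof is restricted to the grand canonical ensemble and to smooth single wells with harmonic tails. It does not cover the $x^{2/3}$ potential of Ref. [6]. It shows that the TF density is correct at leading order, but it does not give the correction to the density or a rate for the remainder in (4).
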